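# A sharp criterion for Markovianity in a non-thermal bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which non-thermal baths admit a Markovian description at weak coupling. The bath modes may have any temperature distribution whose noise spectrum is bounded and integrable. The exact dynamics of a three-level atom becomes Markovian as the coupling $\gamma$ tends to zero, uniformly in the transition frequencies, if and only if the mean occupations of adjacent frequency bins become equal as the bins shrink. The criterion is the same for Lindblad semigroups and for divisible evolutions. For $0<\alpha<1$, the distance to the semigroups is $O(\gamma^\alpha)$ if and only if the occupation is Hölder continuous of exponent $\alpha$. For two levels split by $\Delta$ across a temperature step, both distances lie between $c\gamma/\Delta$ and $c_\alpha(\gamma/\Delta)^\alpha$. The upper bounds come from a Lindblad equation that applies to every finite system and needs no decay rate of the bath correlations.

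## I. Introduction

Whether an open quantum system forgets its past depends on the state of its bath, as well as on the coupling strength. Filtered thermal light is a simple example of a bath out of equilibrium: each mode is thermal, but its temperature depends on its frequency [1].

Li, Kim and Scully [2] studied a three-level atom with Fano–Agarwal interference in a bath whose temperature has a step. They found large negative probabilities in the Born–Markov equation and removed them, in a numerical example, with time-dependent rates. They concluded that a bath far from equilibrium has no Markovian description even at weak coupling. Their evidence concerns second-order equations. It leaves open whether another Markovian evolution could approximate the exact dynamics, and which property of the temperature distribution would prevent this.

The rigorous theory does not settle these questions. The weak-coupling theorems [3–5], the error bounds for nonsecular equations [6,7], and their recent exponentially accurate or time-uniform refinements [8–10] all assume at least an integrable bath correlation function. The spectrum is then continuous, which excludes a step. These results also give only sufficient conditions. The obstructions known to us concern corrections of first order in the coupling [11] or solvable models, such as quadratic ones [12].

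Here we give a necessary and sufficient condition for the exact dynamics to be Markovian at weak coupling (Theorem 2). What matters is the regularity of the temperature distribution, and the size of the temperature differences plays no role in the condition. We also show that the rate of convergence determines the Hölder exponent of the distribution, and conversely. For the step of Ref. [2], we prove that non-Markovianity survives at arbitrarily weak coupling when the levels lie within a fixed number of linewidths of the step, and we bound how it fades as they move away (Theorem 3).

The upper bounds use a Lindblad equation assembled from three known ideas: geometric means of rates [7,13–15], averaging over a finite time [6,16], and a self-consistent Lamb shift [17]. What is new is its error bound for merely bounded spectra (Theorem 1), together with the converses. The pairing of direct and inverse theorems follows the Jackson–Bernstein–Zygmund theory of approximation [18].

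Section II describes the bath, and Sec. III gives the Lindblad equation and its error. Section IV proves the criterion and treats the step, and Sec. V concludes. The error bound is derived in the Appendix.

## II. Non-thermal bath

Let the boson mode of frequency $\omega>0$ have temperature $T(\omega)$ and occupation $n(\omega)=[e^{\omega/T(\omega)}-1]^{-1}$. In the continuum limit, the field $B(t)=\sum_k g_k\hat b_ke^{-i\omega_kt}$ has correlation functions $C^\downarrow(t)=\langle B(t)B^\dagger(0)\rangle$ and $C^\uparrow(t)=\langle B^\dagger(t)B(0)\rangle$. Their spectra are
$$
S^\downarrow(\nu)=J(\nu)[n(\nu)+1],\qquad S^\uparrow(\nu)=J(-\nu)\,n(-\nu),
$$
where the coupling spectrum $J$ vanishes at negative frequencies.

More generally, take $m$ Hermitian fields $B_a$ in a centered stationary Gaussian state, with
$$
C_{ab}(t)=\langle B_a(t)B_b(0)\rangle=\int\frac{d\nu}{2\pi}S_{ab}(\nu)e^{-i\nu t}.
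$$
We assume only that
$$
0\le S(\nu)\le N,\qquad \int\|S(\nu)\|\,d\nu<\infty. \tag{1}
$$
Writing $B=B_1+iB_2$ gives $S=\frac12(S^\downarrow\Pi_++S^\uparrow\Pi_-)$, with fixed complementary orthogonal projectors $\Pi_\pm$. In this case we take $N=\operatorname{ess\,sup}S^\downarrow$. The cut-off Ohmic bath of Ref. [2] satisfies (1).

Throughout, $0<\kappa<1$ and $\ell(x)=\log(2+|x|)$. Unless stated otherwise, constants in $\lesssim$ depend only on $m$, the system dimension $d$, and the exponents.

Under (1) the usual Markovian rates need not exist. We use instead the time-dependent second-order rates, averaged over a time $\tau$:
$$
G_\tau(\omega)=\int_0^\tau\Big(1-\frac u\tau\Big)C(u)e^{i\omega u}du,\qquad \Gamma_\tau=G_\tau+G_\tau^\dagger .
$$
The matrix $\Gamma_\tau$ is the Fejér mean of $S$. Hence $0\le\Gamma_\tau\le N$, and $\Gamma_\tau\to S$ almost everywhere as $\tau\to\infty$. Doubling the averaging time changes the rate by
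$$
a_r(\omega):=G_{2r}(\omega)-G_r(\omega)=\int S(\omega-x/r)\,k(x)\,dx,\qquad k(x)=e^{ix}\frac{\sin^2(x/2)}{\pi x^2}. \tag{2}
$$
Here $\int k=0$ and $\int|k|=\frac12$, so $\|a_r\|\le N/2$. Since $C$ is bounded, $G_\tau=\sum_{j\ge1}a_{2^{-j}\tau}$.

We measure the variation of the rate near $\omega$, on the frequency scale $1/\tau$, by
$$
\eta_\tau(\omega)=\max_{\tau'\in\{\tau,2\tau\}}\ \sup_\nu\frac{\|G_{\tau'}(\omega+\nu)-G_\tau(\omega)\|}{(1+\tau|\nu|)^\kappa}.
$$

**Lemma 1.** Let $0<\alpha<\kappa$ and $\delta>0$.

(a) For $\tau'\in\{\tau,2\tau\}$, $\|G_{\tau'}(\omega+\nu)-G_\tau(\omega)\|\lesssim N\ell(\tau\nu)$. In particular, $\eta_\tau\lesssim N$.

(b) If $\|a_r(\omega')\|\le A(r\delta)^{-\alpha}+\epsilon$ for all $r>0$ and $|\omega'-\omega|\le\delta$, then
$$
\eta_\tau(\omega)\lesssim(A+N)(\tau\delta)^{-\alpha}+\epsilon .
$$

(c) If $\|S(\omega'+y)-S(\omega')\|\le A_0|y/\delta|^\alpha$ for all $y$, then $\|a_r(\omega')\|\lesssim A_0(r\delta)^{-\alpha}$.

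*Proof.* The function $a_r$ is the Fourier transform of a function supported in $[0,2r]$. For a fixed Schwartz function $\phi$ we therefore have
$$
a_r'(\omega)=r\int a_r(\omega-x/r)\,\phi'(x)\,dx. \tag{3}
$$
Thus $\|a_r(\omega+\nu)-a_r(\omega)\|\lesssim N\min(1,r|\nu|)$. Summing over $r=\tau'/2,\tau'/4,\dots$ and using $\|a_\tau\|\le N/2$ proves (a).

For (b), split the integral (3) at $|x|=r\delta/2$. For $|\nu|\le\delta/2$ this gives
$$
\|a_r(\omega+\nu)-a_r(\omega)\|\lesssim\big[(A+N)(r\delta)^{-\alpha}+\epsilon\big]\min(1,r|\nu|). \tag{4}
$$
Bound the minimum by $(r|\nu|)^\kappa$, sum the geometric series in $r$, and add the assumed bound on $a_\tau(\omega)$. For $|\nu|>\delta/2$, use (a) and $\ell(x)(1+|x|)^{-\kappa}\lesssim(1+|x|)^{-\alpha}$.

Part (c) follows from (2), since $\int k=0$ and $\int|k(x)||x|^\alpha dx<\infty$. ∎

The next lemma is a standard consequence of Wiener's Tauberian theory.

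**Lemma 2.** Let $f$ be real and bounded, and let $I$ be an open interval. The property
$$
\int f(\omega-hx)\,p(x)\,dx\to0\quad\text{as }h\to0^+,\text{ locally uniformly in }\omega\in I,
$$
is the same for all nonzero $p\in L^1$ with $\int p=0$.

*Proof.* Assume it for one $p$. Take $h_i\to0$ and $\omega_i$ in a compact subset of $I$. Any weak-$*$ limit point $f_\infty$ of $f(\omega_i-h_ix)$ annihilates all translates and positive dilates of $p$ and $\bar p$. The Fourier transforms of these functions have only the origin as a common zero.

If a bounded function annihilates all translates of an $L^1$ function, its Fourier transform is supported in the zero set of that function's transform [19, Thm. 9.3]. So $f_\infty$ is a bounded polynomial, hence a constant, and it annihilates every integrable function of mean zero. ∎

## III. Dynamics of an open system in a non-thermal bath

### A. The Lindblad equation

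Consider a $d$-level system with total Hamiltonian
$$
H_S+H_B+\sqrt\gamma\sum_aA_a\otimes B_a,\qquad A_a=A_a^\dagger,\quad\|A_a\|\le1 .
$$
Let $\Phi_t$ be its exact reduced dynamics from a product initial state. For a Hermitian matrix $H$, write
$$
A_a(t)=e^{iHt}A_ae^{-iHt}=\sum_{\omega\in\mathcal B}e^{-i\omega t}A_{a\omega},
$$
where $\mathcal B$ is the set of frequencies that occur. It has at most $d^2$ elements, and $\|A_{a\omega}\|\le1$.

The Lamb shift diverges at a step, so it has to be included before the rates are evaluated. We call $H$ *dressed* if
$$
H=H_S+K_\tau(H),\qquad K_\tau(H)=\frac{\gamma}{2i}\sum_{a,b,\omega}G_{\tau,ab}(\omega)A_aA_{b\omega}+\text{h.c.} \tag{5}
$$
The sum over $\omega$ equals $\int_0^\tau(1-u/\tau)C_{ab}(u)A_aA_b(-u)\,du$. Thus $K_\tau$ is bounded and continuous in $H$, and a dressed $H$ exists by Brouwer's theorem. For a fixed bath, $\|a_r\|\le N/2$ gives $\|K_\tau\|=O(\gamma\ell(\tau))$.

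With a dressed $H$, define
$$
\mathcal L\rho=-i[H,\rho]+\gamma\sum_a\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big),\qquad L_a=\sum_{b,\omega}\big[\sqrt{\Gamma_\tau(\omega)}\big]_{ab}A_{b\omega}. \tag{6}
$$
This generates a completely positive semigroup and keeps the interference between transitions.

### B. The error bound

Let $\tilde\Phi_t$ and $\Lambda_t$ denote $\Phi_t$ and $e^{t\mathcal L}$ in the interaction picture of $H$. Let $\Phi_t^{(1)}$ and $\Lambda_t^{(1)}$ be the terms linear in $\gamma$ in their Dyson expansions, with $H$ held fixed and $K_\tau$ counted as first order.

**Theorem 1.** Assume (1). Let $H$ be dressed, and put $\chi=\gamma N\tau$ and $\eta=\max_{\omega\in\mathcal B}\eta_\tau(\omega)$. For $0\le t\le\tau$,
$$
\|\Phi_t-e^{t\mathcal L}\|_\diamond\lesssim(1+\chi)^5\,\gamma\tau\eta. \tag{7}
$$
If $\chi\le1$, then also
$$
\|\tilde\Phi_t-\Lambda_t-\Phi_t^{(1)}+\Lambda_t^{(1)}\|_\diamond\lesssim\sqrt\chi\,\gamma\tau\eta. \tag{8}
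$$

The proof is in the Appendix. The constants do not depend on level spacings, on a cutoff, or on a bath correlation time. Since $\eta\lesssim N$, for $\chi\le1$ the theorem implies
$$
\tilde\Phi_t=1+\Phi^{(1)}_t+O(\chi^{3/2}),\qquad\Phi_t^{(1)}=O(\chi). \tag{9}
$$

### C. The three-level atom

The atom of Ref. [2], at maximal interference, has
$$
H_S=\varepsilon_1|e_1\rangle\langle e_1|+\varepsilon_2|e_2\rangle\langle e_2|,\qquad H_{SB}=\sqrt\gamma\,\big(|v\rangle\langle g|\,B+\text{h.c.}\big),
$$
where $|g\rangle$ is the ground state and $|v\rangle$ is a unit vector in the excited doublet.

If $H$ does not mix $|g\rangle$ with the doublet, neither does $K_\tau(H)$. We can therefore choose the dressed $H$ block diagonal. Then $\mathcal B\subset\{\pm\omega_1,\pm\omega_2\}$, where $\omega_{1,2}$ are the dressed transition frequencies.

Conversely, every block-diagonal $H$ is dressed for the atom with $H_S=H-K_\tau(H)$, up to a constant shift of energy. For $\tau=O(1/\gamma)$, bare and dressed frequencies differ by $O(\gamma\log\frac1\gamma)$.

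## IV. Non-Markovian dynamics

### A. The criterion

Fix any $\chi_0\ge1$ and observe the atom up to the time $\tau_\gamma=\chi_0/(\gamma N)$. Define
$$
D=\inf_{\mathcal E}\ \sup_{0\le t\le\tau_\gamma}\|\Phi_t-\mathcal E_t\|_\diamond
$$
for two classes of Markovian evolutions [20].

- For $D_{\rm sg}$, the family $\mathcal E_t$ ranges over all Lindblad semigroups.
- For $D_{\rm div}$, it ranges over all positive trace-preserving families with $\mathcal E_t=\mathcal E_{t,s}\mathcal E_s$ for $t\ge s$, where $\mathcal E_{t,s}$ is positive and trace preserving. This includes every time-dependent Lindblad equation with nonnegative rates.

Clearly $D_{\rm div}\le D_{\rm sg}$. We write $D(\gamma;I')$ for the supremum over atoms with $\varepsilon_1,\varepsilon_2\in I'$ and arbitrary $|v\rangle$.

**Theorem 2.** Assume (1), and let $J$ be positive and locally Lipschitz on an open interval $I\subset(0,\infty)$.

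(a) The following statements are equivalent.

1. $D_{\rm sg}(\gamma;I')\to0$ as $\gamma\to0$, for every compact $I'\subset I$.
2. $D_{\rm div}(\gamma;I')\to0$ as $\gamma\to0$, for every compact $I'\subset I$.
3. Locally uniformly in $\omega\in I$,
$$
\lim_{h\to0^+}\ \frac1h\left[\int_\omega^{\omega+h}n(\nu)\,d\nu-\int_{\omega-h}^{\omega}n(\nu)\,d\nu\right]=0. \tag{10}
$$

(b) Let $0<\alpha<1$. Then $D_{\rm sg}(\gamma;I')=O(\gamma^\alpha)$ for every compact $I'\subset I$ if and only if $n$ agrees almost everywhere on $I$ with a locally Hölder function of exponent $\alpha$.

Condition (10) says that the primitive of $n$ is uniformly smooth in the sense of Zygmund [18]. Every continuous distribution satisfies it, and a step does not. Continuity is not necessary: $2+\sin\log\log(1/|\omega-\omega_0|)$ satisfies (10) near $\omega_0$.

*Proof of sufficiency.* By the assumptions on $J$, condition (10) for $n$ is equivalent to the same condition for $S^\downarrow$, and implies it for $S^\uparrow$ on $-I$. Each of these spectra vanishes on the opposite interval.

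Lemma 2 with $p=k$ then gives $a_r\to0$ as $r\to\infty$, locally uniformly on $\pm I$. Fix a compact neighborhood of $\pm I'$ in $\pm I$. For every $\epsilon>0$, the hypothesis of Lemma 1(b) holds there with some $A$. Hence $\eta\to0$ uniformly over the atoms, and (7) with $\tau=\tau_\gamma$ proves $3\Rightarrow1$. The implication $1\Rightarrow2$ is immediate.

If $n$ is Hölder, choose $\kappa>\alpha$. Lemma 1(b,c) gives $\eta=O(\tau_\gamma^{-\alpha})$, and (7) gives $D_{\rm sg}=O(\gamma^\alpha)$. ∎

The converses are proved in the next two subsections.

### B. Interference and the failure of divisibility

Let $H$ have transition frequencies $\omega\mp\Delta/2$, and let $|v\rangle=(|e_1\rangle+|e_2\rangle)/\sqrt2$ in its eigenbasis. Put
$$
t_0=2\pi/\Delta,\qquad \tau=2t_0,\qquad H_S=H-K_\tau(H). \tag{11}
$$
Define
$$
R=\int_0^{t_0}C^\downarrow(u)e^{i\omega u}\sin\frac{\pi u}{t_0}\,du=\int S^\downarrow(\omega-x/t_0)\,p(x)\,dx,\qquad p(x)=\frac1{2\pi}\int_0^1e^{ixu}\sin\pi u\,du .
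$$
The function $p$ is integrable and has mean zero.

**Proposition.** There is an absolute constant $c_0\in(0,1)$ with the following property. If $|R|\ge\xi N$ for some $0<\xi\le1$, and $\chi=\gamma N\tau\le c_0\xi^{16}$, then this atom has
$$
D_{\rm div}\ge c_0\,\xi^8\chi .
$$

*Proof.* We prepare a state whose two emission paths almost cancel at the time $t_0$. Just afterwards, the atom reabsorbs more than it emits.

Measure time in units of $t_0$. For $|\zeta|\le1$, choose an excited state $\psi$ with $\langle v|e^{-iHs}|\psi\rangle\propto e^{-i\omega s}\varphi(s)$, where the ground energy of $H$ is zero and
$$
\varphi=\varphi_0+\zeta\varphi_1,\qquad\varphi_0(s)=\sin\pi s,\qquad\varphi_1(s)=e^{i\pi s}.
$$
To first order in $\gamma$, the ground-state population is
$$
P(t)=\langle g|\Phi_t^{(1)}(\psi)|g\rangle=c_\zeta\,\gamma t_0\,\langle\varphi1_{[0,t]},\,\mathcal C\,\varphi1_{[0,t]}\rangle .
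$$
The normalization $c_\zeta$ lies between two positive absolute constants. The operator $\mathcal C$ is convolution with $C^\downarrow(u)e^{i\omega u}$, which is a Fourier multiplier bounded by $N$.

Let the superscripts $<$ and $>$ denote restriction to $[0,1]$ and $[1,1+h]$, with $h\le1$. From $t=1$ to $t=1+h$, the quadratic form changes by
$$
W=2\operatorname{Re}\langle\varphi^>,\mathcal C\varphi^<\rangle+\langle\varphi^>,\mathcal C\varphi^>\rangle .
$$
Because $\varphi_0^<$ lies in the Sobolev space $H^1$, the function $q=\mathcal C\varphi_0^<$ satisfies
$$
|q|\lesssim N,\qquad |q(s)-q(1)|\lesssim N|s-1|^{1/2},\qquad q(1)=R .
$$
Also $\|\varphi^>\|_2\lesssim h^{3/2}+|\zeta|h^{1/2}$. Therefore
$$
\begin{aligned}
\langle\varphi^>,q\rangle&=-h\bar\zeta R+O\big(Nh^2+N|\zeta|h^{3/2}\big),\\
|\langle\varphi^>,\zeta\,\mathcal C\varphi_1^<\rangle|&\lesssim N|\zeta|\,(h^{3/2}+|\zeta|h^{1/2}),\\
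\langle\varphi^>,\mathcal C\varphi^>\rangle&\lesssim N(h^3+|\zeta|^2h).
\end{aligned}
$$
Take $\zeta=h^{3/4}R/|R|$. Then $W\le-2h^{7/4}|R|+cNh^2$, with an absolute constant $c\ge1$. The choice $h=(\xi/c)^4$ gives
$$
P(1+h)-P(1)\le-c'\xi^8\chi .
$$

For small $\chi$, Eq. (9) shows that $\sigma=\tilde\Phi_1^{-1}(\psi)$ exists, is Hermitian, and has $\|\sigma\|_1\le2$. It also gives
$$
\langle g|\tilde\Phi_{1+h}(\sigma)|g\rangle=P(1+h)-P(1)+O(\chi^{3/2}). \tag{12}
$$

Now let $\mathcal E$ be a divisible family within distance $D$ of $\Phi$, and pass to the same interaction picture. Then $\mathcal E_1(\sigma)$ is within $2D$ of the state $\psi$. The intermediate map is positive and contracts the trace norm of Hermitian operators, so $\mathcal E_{1+h}(\sigma)$ is within $2D$ of a state. The left side of (12) is consequently at least $-4D$. Thus
$$
4D\ge c'\xi^8\chi-O(\chi^{3/2}),
$$
which proves the claim when $c_0$ is small. ∎

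*Proof of $2\Rightarrow3$ in Theorem 2.* Suppose (10) fails. By Lemma 2, there are $\xi>0$, splittings $\Delta_i\to0$, and centers $\omega_i$ in a compact subset of $I$ for which $|R|\ge\xi N$. Choose $\gamma_i\to0$ so that $\chi=c_0\xi^{16}$. The bare frequencies of these atoms eventually lie in a fixed compact subset of $I$, while $D_{\rm div}\ge c_0^2\xi^{24}$. ∎

### C. The rate of convergence

We now prove the converse in Theorem 2(b). Take $\kappa>\alpha$ and a dressed atom with $\omega_1=\omega_2=\omega$. The excited state $|v_\perp\rangle$ orthogonal to $|v\rangle$ is then exactly decoupled.

For $x=v$ and $x=g$, the Dyson series contains only even powers of the field in $\tilde\Phi_t(|x\rangle\langle v_\perp|)$. Hence
$$
\tilde\Phi_t(|x\rangle\langle v_\perp|)=u_t|x\rangle\langle v_\perp|,\qquad\Lambda_t(|x\rangle\langle v_\perp|)=e^{-zt}|x\rangle\langle v_\perp|,
$$
with $|z|\lesssim\gamma N$. Up to a term linear in $t$, the first-order part of $u_t$ is $-\gamma tG_t^\downarrow(\omega)$ for $x=v$, and $-\gamma tG_t^\uparrow(-\omega)$ for $x=g$. Arrows indicate that a quantity is built from $C^\downarrow$ or $C^\uparrow$.

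Put $\tau=2r$, assume $\chi\le1$, and let $e_t=u_t-e^{-zt}$. By (7),
$$
u_{2r}-u_r^2=e_{2r}-2e_r+O(\chi\gamma\tau\eta).
$$
The terms linear in $t$ cancel in $e_{2r}-2e_r$. For $x=v$, Eq. (8) therefore gives
$$
u_{2r}-u_r^2=-\gamma\tau\,a_r^\downarrow(\omega)+O(\sqrt\chi\,\gamma\tau\eta),
$$
and for $x=g$ the same holds with $a_r^\uparrow(-\omega)$.

Comparison with any semigroup shows that $\|\Phi_{2r}-\Phi_r^2\|_\diamond\le3D_{\rm sg}$. The two remaining components, $a_r^\downarrow(-\omega)$ and $a_r^\uparrow(\omega)$, are $O(N(r\omega)^{-\alpha})$ by Lemma 1(c), because their spectra vanish within distance $\omega$. Altogether,
$$
\|a_r(\pm\omega)\|\lesssim\frac N\chi D_{\rm sg}+N(r\omega)^{-\alpha}+\sqrt\chi\,\max_\pm\eta_{2r}(\pm\omega),\qquad\gamma=\frac\chi{2Nr}. \tag{13}
$$

It remains to absorb the last term. We use a weighted supremum, as in interior Schauder estimates. Let $I_0$ be an open interval with compact closure in $I$, and let $\delta_\omega$ be the distance from $\omega\in I_0$ to its boundary. For $\epsilon>0$ set
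$$
A_\epsilon=\sup_{r>0,\ \omega\in I_0,\ \pm}\ \frac{\|a_r(\pm\omega)\|}{(r\delta_\omega)^{-\alpha}+\epsilon}\le\frac N{2\epsilon}.
$$
Lemma 1(b), with $\delta=\delta_\omega/2$, yields
$$
\eta_{2r}(\pm\omega)\lesssim(A_\epsilon+N)\big[(r\delta_\omega)^{-\alpha}+\epsilon\big].
$$
Fix $\chi$ so small that the last term of (13) contributes at most $(A_\epsilon+N)/2$ to the supremum.

For large $r$, the bare frequencies lie in a fixed compact subset of $I$. The hypothesis $D_{\rm sg}=O(\gamma^\alpha)$ then makes the other two terms $O(r^{-\alpha})$. For the remaining $r$, use $\|a_r\|\le N/2$. We obtain $A_\epsilon\le c+A_\epsilon/2$, with $c$ independent of $\epsilon$. Letting $\epsilon\to0$ shows that $\|a_r(\omega)\|=O(r^{-\alpha})$ locally uniformly on $I_0$.

Finally, almost everywhere,
$$
S^\downarrow=\Gamma_1^\downarrow+2\operatorname{Re}\sum_{j\ge0}a^\downarrow_{2^j}.
$$
The first term is Lipschitz. By (4), the increments of the series are locally bounded by a constant times
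$$
\sum_{j\ge0}2^{-j\alpha}\min(1,2^j|\nu|)\lesssim|\nu|^\alpha .
$$
So $S^\downarrow$, and with it $n=S^\downarrow/J-1$, is locally Hölder of exponent $\alpha$. This completes the proof of Theorem 2. ∎

### D. The temperature step

Let $T(\omega)=T_1$ for $\omega\le\bar\omega$ and $T(\omega)=T_2\ne T_1$ for $\omega>\bar\omega$. Assume (1), with $J$ positive and Lipschitz near $\bar\omega$. Take the atom (11) with $\omega=\bar\omega$, so that the step lies midway between the dressed transition frequencies.

**Theorem 3.** There are $\Delta_0,x_0,c>0$, and a constant $c_\alpha$ for each $0<\alpha<1$, such that
$$
c\,\frac{\gamma N}\Delta\le D_{\rm div}\le D_{\rm sg}\le c_\alpha\Big(\frac{\gamma N}\Delta\Big)^\alpha
$$
whenever $\Delta\le\Delta_0$ and $\gamma N/\Delta\le x_0$. The constants depend on the bath and on $\chi_0$, but not on $\gamma$ or $\Delta$.

*Proof.* Constants in this proof may depend on the bath and on $\chi_0$. As $\Delta\to0$, dominated convergence gives
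$$
|R|\to\frac{|S^\downarrow(\bar\omega+)-S^\downarrow(\bar\omega-)|}{2\pi}\int_0^1\frac{\sin\pi u}u\,du>0 .
$$
The Proposition, with $\chi=4\pi\gamma N/\Delta$, proves the lower bound.

For the upper bound, choose $\tau'=2^j\tau$ in $[\tau_\gamma,2\tau_\gamma)$. We need a Hamiltonian near $H$ that is dressed at the time $\tau'$. Let $\mathcal U$ be the set of block-diagonal Hermitian $H'$ with $\|H'-H\|\le\Delta/8$. Their transition frequencies $\omega'$ satisfy $\Delta/4\le|\omega'-\bar\omega|\le\Delta$.

Within $\Delta/8$ of $\pm\omega'$, Lemma 1(c) gives $\|a_r\|\lesssim N(r\Delta)^{-\alpha}$. Summing over $r=\tau,2\tau,\dots$ and using Lemma 1(a), we find
$$
G_{\tau'}(\pm\omega')=G_\tau(\pm\bar\omega)+O(N),\qquad G_\tau(\pm\omega')=G_\tau(\pm\bar\omega)+O(N).
$$
The sums of $A_{b\omega}$ over positive and over negative $\omega$ do not depend on $H'$. Equation (5) therefore gives
$$
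K_{\tau'}(H')=K_\tau(H)+O(\gamma N).
$$
For small $x_0$, the map $H'\mapsto H_S+K_{\tau'}(H')$ sends $\mathcal U$ into itself and has a fixed point there. For this fixed point, Lemma 1(b) gives $\eta\lesssim N(\tau'\Delta)^{-\alpha}$, and (7) completes the proof. ∎

If $\gamma\to0$ with $\gamma N/\Delta=x_0$ fixed, the exact dynamics stays a fixed distance from every divisible evolution. This is a rigorous form of the conclusion of Ref. [2].

If instead $\gamma N/\Delta\to0$, Eq. (6) becomes exact, for any temperature difference and at maximal interference. The upper limit on the interference strength found in Ref. [2] therefore restricts the particular equation used there, and not Markovian descriptions in general. The non-thermal example of that paper has $\gamma N\approx0.5$ and a bare splitting of $0.1$. Its coupling constant is small, but its linewidth exceeds the distance from the levels to the step.

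## V. Conclusion

We have characterized the non-thermal baths in which a three-level atom is Markovian at weak coupling, uniformly in its transition frequencies. They are exactly those that satisfy the adjacent-bin condition (10). When it holds, the Lindblad equation (6) suffices. When it fails, there are atoms at arbitrarily weak coupling that no divisible evolution can approximate. The distance to the Lindblad semigroups also encodes the Hölder exponent of the occupation.

The bounds cover any fixed multiple of the time $1/(\gamma N)$, with constants that grow polynomially in that multiple and depend on the dimension. We have not treated the endpoint $\alpha=1$ or uniformity over all times. For smooth baths, Refs. [5,8,10] are stronger in those respects.

## Appendix: Derivation of the error bound

We set $\tau=1$ and absorb $\gamma\tau$ into $S$. Then $S\le\chi$, and $\eta$ stands for $\gamma\tau\eta$. Write $G=G_1$, $\Gamma=\Gamma_1$ and $K=K_1(H)$.

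The function $\tilde G=2G_2-G_1$ is the one-sided Fourier transform of $C$ times a window that equals one on $[0,1]$. By Lemma 1(a) and the definition of $\eta$, both $F=G$ and $F=\tilde G$ satisfy
$$
\|F(\omega+\mu)-G(\omega)\|\lesssim
\begin{cases}\chi\,\ell(\mu)&\text{for all }\omega,\\ \eta\,(1+|\mu|)^\kappa&\text{for }\omega\in\mathcal B.\end{cases} \tag{A1}
$$
Our Fourier convention is $\hat y(\mu)=\int e^{i\mu s}y(s)\,ds$.

### 1. The exact equation

Represent the bath state as a Fock vacuum $|0\rangle$ [21]. Then $B_a=B_a^-+B_a^+$, with $B_a^+=(B_a^-)^\dagger$ and
$$
B_a^-|0\rangle=0,\qquad[B_a^-(s),B_b^+(s')]=C_{ab}(s-s').
$$
Let $U(t)$ be the propagator of $\sum_aA_a(t)B_a(t)-K(t)$, where $K(t)=e^{iHt}Ke^{-iHt}$. Since $C(0)$ is finite, $U$ and $U^\dagger$ preserve the domains of all powers of the number operator. This justifies the manipulations below.

Add an inert ancilla to the system. Let $\Psi=\psi\otimes|0\rangle$ be a unit vector, and put $j_t(X)=U(t)^\dagger XU(t)$. Differentiating in $t$ shows that
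$$
j_t(B_a^-(s))=B_a^-(s)-i\sum_b\int_0^tC_{ab}(s-s')\,j_{s'}(A_b(s'))\,ds'. \tag{A2}
$$
For a system operator $X$, put $Y_a(s)=[A_a(s),X]$. Normal ordering, as in Ref. [22], together with (A2) gives
$$
\begin{aligned}
\frac d{ds}j_s(X)={}&i\sum_a\big[B_a^+(s)\,j_s(Y_a(s))+j_s(Y_a(s))\,B_a^-(s)\big]-i\,j_s([K(s),X])\\
&+\sum_{a,b}\int_0^sds'\,\big[C_{ab}(s-s')\,j_s(Y_a(s))\,j_{s'}(A_b(s'))-C_{ab}(s-s')^*\,j_{s'}(A_b(s'))\,j_s(Y_a(s))\big].
\end{aligned} \tag{A3}
$$

From now on, $\sum$ runs over $a,b$ and $\omega,\omega'\in\mathcal B$. For each term we abbreviate
$$
P=A_{a\omega'}^\dagger,\qquad Q=A_{b\omega},\qquad\Omega=\omega'-\omega,\qquad\mathcal DX=PXQ-\tfrac12\{PQ,X\}.
$$
By (5), $K(s)=\frac1{2i}\sum e^{i\Omega s}[G_{ab}(\omega)-G_{ba}(\omega')^*]PQ$. Expanding the commutators gives
$$
\sum e^{i\Omega s}\big\{G_{ab}(\omega)[P,X]Q+G_{ba}(\omega')^*P[X,Q]\big\}-i[K(s),X]=\sum e^{i\Omega s}E_{ab}\,\mathcal DX, \tag{A4}
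$$
where $E=G(\omega)+G(\omega')^\dagger$. The possibly large Lamb shift has cancelled: by (A1), $\|E\|\lesssim\chi\ell(\Omega)$.

### 2. Frequency content of the Heisenberg operators

Fix $\beta$ with $(1+\kappa)/2<\beta<1$, and put $w(\nu)=(1+|\nu|)^{-\beta}$. Define
$$
M=\sup_{\|X\|\le1,\ t\le1,\ \nu}\ \frac1{w(\nu)}\Big\|\int_0^te^{i\nu s}j_s(X)\Psi\,ds\Big\| .
$$
Integration by parts shows that $M$ is finite for given parameters. We need a uniform bound.

**Lemma 3.** $M\lesssim(1+\chi)^2$. If $\chi\le1$, the same supremum with $j_s(X)-X$ in place of $j_s(X)$ is $\lesssim\sqrt\chi$.

*Proof.* For $\|X\|\le1$, let $Z(\nu,t)=\int_0^te^{i\nu s}\frac d{ds}j_s(X)\Psi\,ds$. We claim that
$$
\|Z(\nu,t)\|\lesssim z\,\ell(\nu),\qquad z=\sqrt\chi+\chi+\chi\sqrt M. \tag{A5}
$$
We estimate the terms of (A3) in turn.

*Noise terms.* The annihilation term vanishes on $\Psi$. For the creation term we use the standard estimate for Skorokhod integrals [23]. With $v_a(s)=e^{i\nu s}j_s(Y_a(s))\Psi$, the commutation relation gives
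$$
\Big\|\sum_a\int_0^tB_a^+(s)v_a(s)\,ds\Big\|^2=\sum_{a,b}\int_0^t\!\!\int_0^t\big[C_{ab}(s-s')\langle v_a(s),v_b(s')\rangle+\langle B_b^-(s')v_a(s),B_a^-(s)v_b(s')\rangle\big]ds\,ds' .
$$
The first part is $O(\chi)$ by Plancherel's theorem. For any system operator $Y$, $j_s(Y)$ commutes with $j_s(B_b^-(s'))$, so (A2) gives
$$
B_b^-(s')\,j_s(Y)\Psi=i\sum_c\int_0^sC_{bc}(s'-u)\,[j_u(A_c(u)),j_s(Y)]\,\Psi\,du .
$$
Plancherel's theorem now gives $\int\|B_b^-(s')v_a(s)\|^2ds'\lesssim\chi^2$ for each $s$. By Cauchy–Schwarz, the second part is $O(\chi^2)$. The noise thus contributes $O(\sqrt\chi+\chi)$ to $Z$.

*Two consequences of the definition of $M$.* Let $y(s)=j_s(Y)\Psi1_{[0,t]}(s)$, with $\|Y\|\lesssim1$. Then $\|y\|_2\lesssim1$ and $\|\hat y(\mu)\|\lesssim\min(1,Mw(\mu))$. Since $\ell^2w\in L^2$,
$$
\|\ell\hat y\|_2\le\|\hat y\|_2^{1/2}\|\ell^2\hat y\|_2^{1/2}\lesssim\sqrt M,\qquad\sup_\mu\ell(\mu)\|\hat y(\mu)\|\lesssim\sqrt M. \tag{A6}
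$$

*First memory term.* Each summand has the form
$$
\int_0^tds\,e^{i(\nu+\Omega)s}j_s([P,X])\int_0^sC_{ab}(u)e^{i\omega u}y(s-u)\,du,\qquad y(s)=j_s(Q)\Psi1_{[0,t]}(s).
$$
For $0\le s\le t$, the inner integral equals $G_{ab}(\omega)y(s)+r(s)$, where
$$
\hat r(\mu)=[\tilde G(\omega+\mu)-G(\omega)]_{ab}\,\hat y(\mu). \tag{A7}
$$
By (A1) and (A6), $\|r\|_2\lesssim\chi\sqrt M$. Up to this error, the summand is
$$
G_{ab}(\omega)\int_0^te^{i(\nu+\Omega)s}j_s([P,X]Q)\Psi\,ds .
$$

*Second memory term.* Exchange $a$ with $b$ and reverse the order of integration. Each summand becomes
$$
\int_0^tds'\,e^{i(\nu+\Omega)s'}j_{s'}(P)\int_0^{t-s'}C_{ba}(u)^*e^{i(\nu-\omega)u}y(s'+u)\,du,\qquad y(s)=j_s([X,Q])\Psi1_{[0,t]}(s).
$$
The inner integral is the Fourier multiplier $\tilde G_{ba}(\omega-\nu+\mu)^*$ applied to $y$. As before, up to $O(\chi\sqrt M)$ the summand is
$$
G_{ba}(\omega-\nu)^*\int_0^te^{i(\nu+\Omega)s}j_s(P[X,Q])\Psi\,ds .
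$$
Since $\omega-\nu=\omega'-(\nu+\Omega)$, its coefficient differs from $G_{ba}(\omega')^*$ by $O(\chi\ell(\nu+\Omega))$. By (A6), this replacement costs another $O(\chi\sqrt M)$.

*The remaining terms.* By (A4), these combine with the term containing $K$ into
$$
\sum E_{ab}\int_0^te^{i(\nu+\Omega)s}j_s(\mathcal DX)\Psi\,ds .
$$
Because $\ell(\Omega)\lesssim\ell(\nu)\ell(\nu+\Omega)$, Eq. (A6) bounds this by $O(\chi\sqrt M\,\ell(\nu))$. This proves (A5).

Finally,
$$
\int_0^te^{i\nu s}(j_s(X)-X)\Psi\,ds=\int_0^te^{i\nu s}Z(0,s)\,ds=\frac{e^{i\nu t}Z(0,t)-Z(\nu,t)}{i\nu}.
$$
Use the middle expression for $|\nu|\le1$ and the last one otherwise. The norm is $\lesssim z\,w(\nu)$. Hence $M\lesssim1+\chi+\chi\sqrt M$, and so $M\lesssim(1+\chi)^2$ because $M$ is finite. For $\chi\le1$ we then have $z\lesssim\sqrt\chi$. ∎

### 3. Proof of Theorem 1

In the interaction picture, the adjoint generator of (6) is $\sum e^{i\Omega s}E^L_{ab}\mathcal D$, with $E^L=\sqrt{\Gamma(\omega')}\sqrt{\Gamma(\omega)}$.

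For positive matrices $\Gamma$ and $\Gamma'$, the Hilbert–Schmidt norm of $\Gamma-\sqrt{\Gamma'}\sqrt\Gamma$ is at most that of $\Gamma-\Gamma'$. To see this, take matrix elements between their eigenvectors and use $|x-\sqrt{x'x}|\le|x-x'|$. Together with (A1), this gives
$$
\|E-E^L\|\lesssim\|G(\omega')-G(\omega)\|\lesssim\eta\,(1+|\Omega|)^\kappa. \tag{A8}
$$

Let $O$ be Hermitian on system and ancilla, with $\|O\|\le1$. Solve
$$
\dot X_s=-\sum e^{i\Omega s}E^L_{ab}\,\mathcal DX_s,\qquad X_t=O,
$$
backwards in time. This evolution is unital and completely positive, so $\|X_s\|\le1$ and $\|\dot X_s\|\lesssim\chi$.

Integrate the derivative of $\langle\Psi,j_s(X_s)\Psi\rangle$ from $0$ to $t$. The noise terms of (A3) have zero expectation, and its two memory terms have complex conjugate expectations. Using (A4), we obtain the exact identity
$$
\operatorname{Tr}\big[O(\tilde\Phi_t-\Lambda_t)(\psi)\big]=\sum\Big\{2\operatorname{Re}\int_0^te^{i\Omega s}\langle x(s),r(s)\rangle\,ds+(E-E^L)_{ab}\int_0^te^{i\Omega s}\langle\Psi,j_s(\mathcal DX_s)\Psi\rangle\,ds\Big\}. \tag{A9}
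$$
Here $x(s)=j_s([P,X_s]^\dagger)\Psi1_{[0,t]}(s)$, and $r$ is given by (A7) with $y(s)=j_s(Q)\Psi1_{[0,t]}(s)$.

Write $X_s=X_0+\int_0^s\dot X_u\,du$ and exchange the integrals. The definition of $M$ then gives $\|\hat x(\mu)\|\lesssim(1+\chi)Mw(\mu)$. It likewise bounds the last integral in (A9) by a constant times $(1+\chi)Mw(\Omega)$. By (A8) and $\beta>\kappa$, the second term of (A9) is $O((1+\chi)M\eta)$.

By Parseval's identity and (A1), the first term is at most a constant times
$$
(1+\chi)M^2\eta\int(1+|\mu-\Omega|)^{-\beta}(1+|\mu|)^{\kappa-\beta}\,d\mu .
$$
The integrand is at most $(1+|\mu-\Omega|)^{\kappa-2\beta}+(1+|\mu|)^{\kappa-2\beta}$. Since $2\beta-\kappa>1$, the integral is bounded uniformly in $\Omega$. Lemma 3 and the supremum over $O$ and $\psi$ now prove (7).

For (8), replace $j_s$ by the identity and $X_s$ by $O$ on the right side of (A9). The same algebra shows that the result is $\operatorname{Tr}[O(\Phi_t^{(1)}-\Lambda_t^{(1)})(\psi)]$. For $\chi\le1$, the second part of Lemma 3 and $\|\dot X_s\|\lesssim\chi$ show that this replacement changes $\hat x$, $\hat y$ and the last integral in (A9) by $O(\sqrt\chi\,w)$. The two terms of (A9) are respectively bilinear and linear in these quantities. Repeating the estimates above bounds the change by $O(\sqrt\chi\,\eta)$, which is (8). ∎

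## References

1. R. Alicki and D. Gelbwaser-Klimovsky, New J. Phys. **17**, 115012 (2015).
2. S.-W. Li, M. B. Kim, and M. O. Scully, *Non-Markovianity in a non-thermal bath*, arXiv:1604.03091.
3. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
4. J. Dereziński and W. De Roeck, arXiv:math-ph/0610054.
5. M. Merkli, Quantum **6**, 616 (2022).
6. E. Mozgunov and D. Lidar, Quantum **4**, 227 (2020).
7. F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).
8. J. Agerskov and F. Nathan, arXiv:2603.04504.
9. T. Ikeuchi and T. Mori, arXiv:2604.21366.
10. J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
11. D. Tupkary, A. Dhar, M. Kulkarni, and A. Purkayastha, Phys. Rev. A **105**, 032208 (2022).
12. M. Consiglio, I. Khomchenko, and T. J. G. Apollaro, arXiv:2610.39970.
13. G. Kiršanskas, M. Franckié, and A. Wacker, Phys. Rev. B **97**, 035432 (2018).
14. G. McCauley, B. Cruikshank, D. I. Bondar, and K. Jacobs, arXiv:1906.08279.
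15. D. Davidović, Quantum **4**, 326 (2020).
16. G. Schaller and T. Brandes, Phys. Rev. A **78**, 022106 (2008).
17. M. Winczewski and R. Alicki, arXiv:2112.11962.
18. A. Zygmund, Duke Math. J. **12**, 47 (1945); *Trigonometric Series* (Cambridge University Press, 1959).
19. W. Rudin, *Functional Analysis*, 2nd ed. (McGraw-Hill, 1991).
20. Á. Rivas, S. F. Huelga, and M. B. Plenio, Rep. Prog. Phys. **77**, 094001 (2014).
21. H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).
22. J. R. Ackerhalt, P. L. Knight, and J. H. Eberly, Phys. Rev. Lett. **30**, 456 (1973).
23. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).
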